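# Large deviations for Brownian particles with Riesz repulsion via weak convergence methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ Brownian particles on the torus of dimension $d\ge3$ that repel each other, in the mean-field scaling, through the Riesz potential $|x|^{-s}$ without cutoff. For $0<s<1$ we prove the full large deviation principle for the empirical measure on path space. In three dimensions this covers every exponent between the logarithmic and the Coulomb case. A lower bound matching the upper bound at every path was previously known only for logarithmic or weaker singularities. The new step is to approximate any path of finite rate, together with its rate, by paths with bounded density. It rests on a virial estimate and on a smoothing whose radius is random and adapted to the local concentration of mass. We also treat the stationary system.

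## 1. Introduction

Many models of statistical mechanics consist of diffusing particles that act on one another through a pair potential. When each pair force has weight $1/N$, the empirical measure of the $N$ particles typically converges to the law of a nonlinear diffusion. A large deviation principle (LDP) refines this law of large numbers by assigning an exponential cost to every other evolution. For regular coefficients such principles go back to Dawson and Gärtner [5]. Budhiraja, Dupuis and Fischer [3] obtained one on path space by writing exponential moments as values of control problems and passing to the limit by weak convergence.

The potentials of physics are singular, and for them much less is known. Potentials less singular than the logarithm are treated in [14]. Logarithmic interactions appear in [11] on the line, in [4] for planar vortices, in [13] for $d\ge3$, and in [15] for a related stochastic PDE. For the power laws $|x|^{-s}$, $0<s<d-2$, the best result we know is that of Hess-Childs [13]. He proves an upper bound, and a lower bound at paths with additional Sobolev regularity, and leaves the full LDP open. We prove it for $0<s<1$ in every dimension $d\ge 3$, which is his whole range when $d=3$. The exponents $s\ge1$ are not covered.

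The difficulty is one of scaling. A mass $m$ in a ball of radius $r$ exerts a force of order $mr^{-s-1}$, while diffusion acts with strength $r^{-1}$. Bounded energy only gives $m\le Cr^{s/2}$. For $s>0$, therefore, a path of finite cost may contain concentrations on which diffusion has no effect. To mollify such a path without changing its cost, one would need to know that the $L^2(\rho)$ norm of the force field of $\rho$ is stable under mollification. This is a statement about cancellation in the Riesz transform of homogeneity $s+1$. The classical tools for such statements are positivity for homogeneity below $1$ [17] and a maximum principle for homogeneity at least $d-1$ [9]. Neither is available in between; see [8].

We avoid this question. A virial identity shows that force must be present at those special scales at which the mass of a ball is large compared with $r^\beta$, where $\beta$ is slightly larger than $s$. We smooth the path only at those scales, with a random radius whose law depends on position and time. After this operation the force is given by a convergent integral of the absolute value of the kernel, and ordinary mollification applies.

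Several ingredients have earlier sources. The reduction to control problems follows [1, 3]. Testing the force against monotone vector fields is classical; compare [23]. Truncation of singular integrals at a variable scale is the idea behind the suppressed kernels of [19]. The lifting of the smoothing to paths is an intertwining in the spirit of [21]. Our uniqueness proof combines the modulated energy of [6, 22] with relative entropy, as in [2].

Section 2 introduces the model and Section 3 states the main result. Section 4 contains the virial estimate and the smoothing. The variational lower and upper bounds are proved in Sections 5 and 6. Section 7 compares the result with [13] and treats the stationary system.

## 2. The model

Fix $T>0$, $d\ge3$ and $0<s<1$. Let $\mathbb T=\mathbb R^d/\mathbb Z^d$, and write $|x|$ for the distance from $x$ to the origin. Balls are closed, and $c,C$ denote positive constants that may change from line to line.

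Let $g$ be the periodic Riesz potential: $\hat g(0)=0$ and $\hat g(k)=c_g|k|^{s-d}$ for $k\ne0$, with $c_g>0$ arbitrary. It is smooth away from $0$, and near $0$ it is a positive multiple of $|x|^{-s}$ plus a smooth function [13, Section 1.2]. Set $K=-\nabla g$. Since $s<d-2$,
$$|K(x)|\le C|x|^{-s-1},\qquad |\nabla K(x)|\le C|x|^{-s-2},\qquad \Delta g(x)\le C-c|x|^{-s-2}.\tag{2.1}$$

Let $b:\mathbb T\times\mathcal P(\mathbb T)\to\mathbb R^d$. The particles solve
$$dX^i_t=\big[E^i_t+b(X^i_t,\mu^N(t))\big]dt+\sqrt2\,dW^i_t,\qquad E^i_t=\frac1N\sum_{j\ne i}K(X^i_t-X^j_t),\tag{2.2}$$
from distinct points $X^i_0=x^{i,N}$. Here $\mu^N=\frac1N\sum_i\delta_{X^i}$ is a probability measure on $\mathcal X=C([0,T],\mathbb T)$. For $\theta\in\mathcal P(\mathcal X)$, $\theta(t)$ is the marginal at time $t$. Spaces of probability measures carry the weak topology.

The *controlled system* is (2.2) with an adapted control $u_i$ added to the drift of particle $i$. Put
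$$\mathcal H_N=\frac1{2N^2}\sum_{i\ne j}g(X^i-X^j),\qquad \mathcal Z_N=\frac1{N^2}\sum_{i\ne j}|X^i-X^j|^{-s-2}.$$
For bounded $b$, Itô's formula and (2.1) show that the drift of $\mathcal H_N$ is at most
$$-\frac1{2N}\sum_i|E^i|^2-c\mathcal Z_N+C+\frac1N\sum_i|u_i|^2 .$$
The energy $\mathcal H_N$ is bounded below. Stopping when it reaches a high level shows that there are no collisions, and that
$$\mathbf E\int_0^T\Big(\frac1N\sum_i|E^i|^2+\mathcal Z_N\Big)dt\le C\Big(1+\mathbf E\,\mathcal H_N(0)_++\mathbf E\frac1N\sum_i\int_0^T|u_i|^2dt\Big).\tag{2.3}$$
Thus (2.2) is well posed for $b=0$. By Girsanov's theorem it has a unique law $P_N$ for every bounded measurable $b$.

Let $X$ be the coordinate process on $\mathcal X$; its increments are those of a continuous lift to $\mathbb R^d$. Let $\mathcal W_\nu$ be the law of $X_0+\sqrt2W$ with $X_0\sim\nu$, and let $H$ denote relative entropy. We use the following facts [10, 16].

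If $H(\theta|\mathcal W_{\theta(0)})<\infty$, then under $\theta$ we have $dX=v\,dt+\sqrt2\,dW$ for an adapted $v$, called the *drift* of $\theta$, and
$$H(\theta|\mathcal W_{\theta(0)})=\tfrac14\mathbf E_\theta\int_0^T|v|^2dt .$$
Conversely, suppose $dY=w\,dt+\sqrt2\,dW$ in some filtration, with $\mathbf E\int|w|^2dt<\infty$. Then the law of $Y$ has finite entropy, and its drift is the conditional expectation of $w$ given the past of $Y$. The analogous statements hold relative to $P_N$, and relative to Brownian motion with a bounded drift. Finally, if in addition $\theta(0)$ has a density $\rho_0$ of finite entropy, then the densities $\rho_t$ of $\theta(t)$ satisfy
$$\int_0^T\!\!\int\frac{|\nabla\rho_t|^2}{\rho_t}\,dx\,dt\le 2\int\rho_0\log\rho_0\,dx+\mathbf E_\theta\int_0^T|v|^2dt.\tag{2.4}$$

## 3. Laplace principle

We make the following assumptions.

- **(A1)** $\frac1N\sum_i\delta_{x^{i,N}}\to\nu_0$, and $\nu_0$ has a bounded density.
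- **(A2)** $b$ is continuous, hence bounded.
- **(A3)** $\sup_N N^{-2}\sum_{i\ne j}|x^{i,N}-x^{j,N}|^{-s}<\infty$.

The initial energies need only be bounded; they need not converge to the energy of $\nu_0$. Almost every independent sample from $\nu_0$ satisfies (A1) and (A3).

Let $\mathcal P_\infty$ be the set of $\theta\in\mathcal P(\mathcal X)$ such that, with $\rho_t=\theta(t)$ and $E_t=K*\rho_t$:

1. $H(\theta|\mathcal W_{\theta(0)})<\infty$;
2. $\int_0^T\iint|x-y|^{-s-2}\rho_t(dx)\rho_t(dy)\,dt<\infty$;
3. $\int_0^T\int|E_t|^2d\rho_t\,dt<\infty$.

By condition 2, the integral defining $E_t$ converges absolutely $\rho_t$-almost everywhere, for almost every $t$. For $\theta\in\mathcal P_\infty$ with drift $v$, set
$$u^\theta_t=v_t-E_t(X_t)-b(X_t,\rho_t),\qquad J(\theta)=\frac14\mathbf E_\theta\int_0^T|u^\theta_t|^2dt .$$
Set $J=\infty$ outside $\mathcal P_\infty$.

**Theorem 3.1.** *Let $d\ge3$ and $0<s<1$, and assume (A1)–(A3). Put $I(\theta)=J(\theta)$ if $\theta(0)=\nu_0$, and $I(\theta)=\infty$ otherwise. Then $I$ has compact level sets, and for every bounded continuous $F:\mathcal P(\mathcal X)\to\mathbb R$,*
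$$\lim_{N\to\infty}-\frac1N\log\mathbf E\,e^{-NF(\mu^N)}=\inf_\theta\{F(\theta)+I(\theta)\}.$$
*Equivalently [7, Section 1.2], $(\mu^N)$ satisfies the LDP with speed $N$ and rate function $I$.*

**Remark 3.2.** As in [3], $I(\theta)$ is the least cost of a control that makes $\theta$ a solution of the controlled McKean–Vlasov equation. Conditions 2 and 3 restrict the solutions to those with finite energy dissipation. Restrictions of this kind are familiar from [20].

The proof starts from the variational formula [7]
$$-\frac1N\log\mathbf E\,e^{-NF(\mu^N)}=\inf_Q\Big\{\frac1NH(Q|P_N)+\mathbf E_QF(\mu^N)\Big\}.\tag{3.1}$$
A measure $Q$ with finite entropy is the law of a controlled system, and $H(Q|P_N)=\frac14\mathbf E_Q\sum_i\int|u_i|^2dt$. We prove two statements.

**(L)** If $H(Q_N|P_N)\le CN$, then the laws of $\mu^N$ under $Q_N$ are tight. Along any subsequence on which $\mu^N\to\Theta$ in distribution, $\mathbf E\,I(\Theta)\le\liminf N^{-1}H(Q_N|P_N)$.

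**(U)** If $I(\theta)<\infty$, there are $Q_N$ under which $\mu^N\to\theta$ in probability, with $\limsup N^{-1}H(Q_N|P_N)\le I(\theta)$.

Together with (3.1) they give the Laplace limit. They also give compactness of the level sets. Indeed, suppose $I(\theta_n)\le M$. By (U) there are $N_n\uparrow\infty$ and $Q_{N_n}$ with entropy at most $N_n(M+1/n)$, under which the distance from $\mu^{N_n}$ to $\theta_n$ tends to zero in probability. By (L), a subsequence of $(\theta_n)$ converges to some $\theta$ with $I(\theta)\le M$.

## 4. Auxiliary constructions

Since $s<1$, we can fix
$$s<\beta<\frac{1+s}2,\qquad \varepsilon=\beta-s,\qquad \gamma=2\beta-s<1 .$$
For a measure $\rho$ put $m(x,r)=\rho(B(x,r))$, and let
$$M_\rho f(x)=\sup_{r>0}\frac1{m(x,r)}\int_{B(x,r)}|f|\,d\rho .$$
This operator is bounded on $L^2(\rho)$, with a constant depending only on $d$ [18, Chapter 2]. An average of $|f|$ with a weight comparable to a decreasing function of $|x-y|$ is at most $CM_\rho f(x)$.

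### 4.1. Concentration produces force

In the next two lemmas $\rho$ is a finite measure on $\mathbb R^d$ with $\iint|y-z|^{-s-1}d\rho\,d\rho<\infty$. Set
$$E^0(y)=\int\frac{y-z}{|y-z|^{s+2}}\,\rho(dz),\qquad D(x,r)=\iint_{B(x,r)^2}|y-z|^{-s}\rho(dy)\rho(dz).$$
Note that $m(x,r)^2\le(2r)^sD(x,r)$.

**Lemma 4.1.** *For $0<r\le R$,*
$$\frac{D(x,r)}r\le\frac{D(x,4R)}R+2\int_{B(x,2R)}|E^0|\,d\rho+Cm(x,2R)\int_{|z-x|>4R}\frac{\rho(dz)}{|z-x|^{s+1}}.$$

*Proof.* Take $x=0$. Let $\phi(y)=y/\max(r,|y|)$, which is a monotone map with $|\phi|\le1$. Let $\zeta:\mathbb R^d\to[0,1]$ be $R^{-1}$-Lipschitz, equal to $1$ on $B(0,R)$ and to $0$ outside $B(0,2R)$. Then $\xi=\zeta\phi$ satisfies
$$(y-z)\cdot(\xi(y)-\xi(z))\ge|y-z|^2\big(r^{-1}\mathbf 1_{\{y,z\in B(0,r)\}}-R^{-1}\big).$$
In $\int E^0\cdot\xi\,d\rho$, symmetrize the contribution of sources in $B(0,4R)$. It is at least $\frac12[D(0,r)/r-D(0,4R)/R]$. The remaining sources give the last term. ∎

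The next lemma shows that the local energy cannot be much larger than the mass suggests unless there is a force.

**Lemma 4.2.** *If $m(0,R)\le R^\beta$ for all $R\ge1$, then*
$$D(0,1)\le C(1+\mathcal I),\qquad\text{where }\ \mathcal I=\int_{B(0,2)}|E^0|\,d\rho .$$

*Proof.* Let $\Lambda\ge1$ be a constant to be chosen. For $1\le t<t'\le2$ put
$$\eta=t'-t,\qquad \ell_0=\frac\eta{10\Lambda},\qquad \lambda=\ell_0^{-2}\big(1+D(0,t')\big).$$
For $y\in B(0,t)$, let $\ell(y)$ be the largest $\ell\in[0,\ell_0]$ with $D(y,\ell)\ge\lambda\ell^\gamma$. It exists because $D(y,\cdot)$ is nondecreasing. Then
$$D(y,\ell)\le\lambda\ell^\gamma\quad(\ell(y)<\ell\le\eta),\qquad m(y,\ell)\le C\sqrt\lambda\,\ell^\beta\quad(\ell>\ell(y)),\tag{4.1}$$
with $C$ independent of $\Lambda$. For $\ell\ge\ell_0$ the first bound follows from the choice of $\lambda$. The second follows from the first when $\ell\le\eta$, and from $m(y,\ell)\le(2+\ell)^\beta$ when $\ell>\eta$.

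Suppose $\ell=\ell(y)>0$. Lemma 4.1 with $r=\ell$ and $R=\Lambda\ell$, together with (4.1), gives
$$\lambda\ell^{\gamma-1}\le C\lambda(\Lambda\ell)^{\gamma-1}+2\int_{B(y,2\Lambda\ell)}|E^0|\,d\rho .$$
Since $\gamma<1$, we can fix $\Lambda$ so that $C\Lambda^{\gamma-1}\le\frac12$. Then $\lambda\ell^\gamma\le4\int_{B(y,2\Lambda\ell)}|E^0|\,d\rho$.

By Vitali's covering lemma there are disjoint balls $B(y_i,2\Lambda\ell_i)$, $\ell_i=\ell(y_i)>0$, such that every $B(y,\ell(y))$ with $\ell(y)>0$ lies in some $B(y_i,10\Lambda\ell_i)$. Hence the pairs $(y,z)$ with $|y-z|\le\ell(y)$ contribute to $D(0,t)$ at most
$$\sum_iD(y_i,10\Lambda\ell_i)\le C\sum_i\lambda\ell_i^\gamma\le C\mathcal I .$$
By (4.1) and $\beta>s$, the other pairs contribute at most $C\sqrt\lambda$. Therefore
$$D(0,t)\le\tfrac12D(0,t')+C\big(\mathcal I+(t'-t)^{-2}\big).$$
Iterate along $t_j=2-(3/4)^j$, using $D(0,2)<\infty$. ∎

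We now return to the torus.

**Proposition 4.3.** *There is $n_0<\infty$ with the following property. Let $\rho\in\mathcal P(\mathbb T)$ satisfy $\iint|y-z|^{-s-1}d\rho\,d\rho<\infty$. Suppose that $m(x,R)\le\lambda R^\beta$ for all $R\ge r$, and that $m(x,r)=q\lambda r^\beta$ with $q\in(0,1]$. Then*
$$\lambda r^{\varepsilon-1}\le Cq^{-n_0}M_\rho(1+|K*\rho|)(x).$$

*Proof.* First consider a measure on $\mathbb R^d$ that satisfies the hypotheses with $x=0$ and $r=\lambda=1$. For $R\ge1$, Lemma 4.2 gives, after scaling,
$$D(0,4R)\le CR^\gamma+CR\int_{B(0,8R)}|E^0|\,d\rho .$$
Lemma 4.1 then yields
$$cq^2\le D(0,1)\le CR^{\gamma-1}+C\int_{B(0,8R)}|E^0|\,d\rho .$$
Take $R=C_1q^{-2/(1-\gamma)}$ with $C_1$ large. The average of $|E^0|$ over $B(0,8R)$ is then at least $cq^2R^{-\beta}$. By scaling, for general $r$ and $\lambda$ the average over $B(x,8Rr)$ is at least $cq^2R^{-\beta}\lambda r^{\varepsilon-1}$.

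On the torus, apply this to the restriction of $\rho$ to $B(x,1/4)$. On $B(x,1/8)$, its field $E^0$ differs from a fixed multiple of $K*\rho$ by a bounded function. This proves the claim if $8Rr\le1/8$. Otherwise $r\ge cq^{2/(1-\gamma)}$, and $\lambda r^{\varepsilon-1}\le q^{-1}r^{-s-1}$ is bounded by a constant times a fixed power of $1/q$. ∎

### 4.2. Smoothing with a random radius

Fix $a\in(2-2\varepsilon,2)$. Then fix an integer $p\ge\max(4,3n_0)$ so large that $\beta':=\beta+a/p<1$. Let $\varrho(x)=\pi^{-2}\sum_i\sin^2(\pi x_i)$, a smooth function comparable to $|x|^2$.

Let $\rho$ be a probability density on $\mathbb T$ with $\iint|x-y|^{-s-2}d\rho\,d\rho<\infty$ and $E=K*\rho\in L^2(\rho)$. For a parameter $L\ge1$ define
$$U(x,r)=\frac1L\int\big(r^2+\varrho(x-y)\big)^{-\beta'/2}\rho(dy),$$
$$h=r^a(U-1)_+^p,\qquad\bar h=r^aU^p,\qquad A(x,r)=\int_r^1h(x,R)\frac{dR}R ,$$
with $A=0$ for $r\ge1$. For almost every $x$, both $U(x,0)$ and $A(x,0)$ are finite.

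Let $\pi(x,dr)$ be the probability measure on $[0,1]$ with distribution function $e^{-A(x,r)}$. It has an atom $\kappa(x)=e^{-A(x,0)}$ at $0$, and density $he^{-A}/r$ on $(0,1)$. The smoothing is
$$Y=X+\mathsf rZ,\qquad X\sim\rho,\qquad \mathsf r\sim\pi(X,\cdot),$$
where $Z$ is independent and uniform on $B(0,1/4)$. Let $\tilde\rho$ be the law of $Y$.

In what follows, constants do not depend on $\rho$ or $L$. The function $U$ decreases in $r$, and $|\nabla_xU|\le CU/r$. Hence
$$h\le\bar h\le C(h+r^a),\qquad |\nabla_x h|\le C\bar h/r,\qquad h(x,r)\ge(r/R)^ah(x,R)\quad(r\le R).\tag{4.2}$$
Moreover, $U(\cdot,r)$ changes by a bounded factor over distances at most $r$. For $R'\in[R,2R]$ we have $\bar h(x,R')\ge c\,[m(x,R)/(LR^\beta)]^p$. Integrating over this range when $R\le1/2$, and using $m\le1$ otherwise, we obtain
$$m(x,R)\le CL\,(1+A(x,r))\,R^\beta\qquad(R\ge r\ge0).\tag{4.3}$$

All errors will be estimated in terms of
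$$\mathcal B(x)=\int_0^1\bar h\,e^{-A/2}\,(Lr^{\varepsilon-1})^2\frac{dr}r,\qquad \mathcal B_0(x)=\int_0^1\bar h\,e^{-A/2}\frac{dr}r .$$
By (4.2), $1-\kappa\le\mathcal B_0\le C\min(1,\mathcal B)$.

**Lemma 4.4.** *With $G=M_\rho(1+|E|)$, we have $\mathcal B\le CG^2\min(1,G/L)$.*

*Proof.* Let $r_j$ range over the powers of $2$ not exceeding $2\sqrt d$. Put
$$q_j=\frac{m(x,r_j)}{Lr_j^\beta},\qquad \vartheta_j=Lr_j^{\varepsilon-1},\qquad A_j=A(x,r_j).$$
A decomposition into annuli gives $r^{a/p}U(x,r)\le C\sum_{r_j\ge r}(r/r_j)^{a/p}q_j$. Fix $a'\in(2-2\varepsilon,a)$. By Hölder's inequality, $\bar h(x,r)\le C\sum_{r_j\ge r}(r/r_j)^{a'}q_j^p$. Since $a'>2-2\varepsilon$, integration in $r$ gives
$$\mathcal B(x)\le C\sum_jq_j^p\,e^{-A_j/2}\,\vartheta_j^2 .$$

By (4.3), $q_j\le C(1+A_j)$, and Proposition 4.3 applies at radius $r_j$ with $\lambda=CL(1+A_j)$. It gives $q_j^{n_0}\le C(1+A_j)^{n_0}G/\vartheta_j$. As $p\ge3n_0$,
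$$q_j^p\,e^{-A_j/2}\le C\min\big(1,(G/\vartheta_j)^3\big).$$
The $\vartheta_j$ form a geometric sequence bounded below by $cL$. Summation proves the lemma. ∎

For a measure $\nu$, write $\bar E[\nu](x)=\int|x-y|^{-s-1}\nu(dy)$.

**Lemma 4.5.** *With $\tilde E=K*\tilde\rho$,*
$$\mathbf E|\tilde E(Y)-E(X)|^2\le C\int\big(\mathcal B+\mathcal B_0|E|^2\big)d\rho,\tag{4.4}$$
$$\mathbf E\big[\bar E[\tilde\rho](Y)^2\big]\le C\int\mathcal B\,d\rho+CL\iint|x-y|^{-s-2}d\rho\,d\rho.\tag{4.5}$$

*Proof.* *Step 1: growth of $\tilde\rho$.* For $x\in B(y,3R)$, (4.3) gives $m(y,3R)\le m(x,6R)\le CL(1+A(x,R))R^\beta$. Since $(1+A)e^{-A}\le1$,
$$\mathbf P\big(X\in B(y,3R),\ \mathsf r\le R\big)=\int_{B(y,3R)}e^{-A(x,R)}\rho(dx)\le CLR^\beta .$$
Given $X$ and $\mathsf r$, the density of $Y$ is at most $C\mathsf r^{-d}$. Split according to whether $\mathsf r\le R$ or $2^{k-1}R<\mathsf r\le2^kR$. This gives, for all $y$ and $R$,
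$$\tilde\rho(B(y,R))\le C\sum_{k\ge0}2^{-kd}L(2^kR)^\beta\le CLR^\beta.\tag{4.6}$$

*Step 2: the event $\mathsf r>0$.* We claim that for all $x$ and $r>0$,
$$\mathbf E\big[\bar E[\tilde\rho](x+rZ)^2\big]\le C(Lr^{\varepsilon-1})^2.\tag{4.7}$$
By (4.6), sources at distance more than $r$ contribute at most $CLr^{\varepsilon-1}$ to $\bar E[\tilde\rho]$. For $\ell=2^{-k}r$, put $f_\ell(y)=\ell^{-s-1}\tilde\rho(B(y,\ell))$. Then
$$f_\ell\le CL\ell^{\varepsilon-1},\qquad \mathbf Ef_\ell(x+rZ)\le C\ell^{-s-1}(\ell/r)^dLr^\beta .$$
Hence $\mathbf Ef_\ell(x+rZ)^2\le C(Lr^{\varepsilon-1})^2(\ell/r)^{d-s-2+\varepsilon}$, and Minkowski's inequality gives (4.7). The event $\{\mathsf r>0\}$ therefore contributes to (4.4) and (4.5) no more than is claimed.

*Step 3: the event $\mathsf r=0$.* Let $K_r(z)=\mathbf EK(z-rZ)$. By (2.1),
$$|K_r(z)-K(z)\mathbf 1_{\{|z|\ge r\}}|\le Cr(r+|z|)^{-s-2}.$$
Since $\pi(y,[0,\ell])=e^{-A(y,\ell)}$, we can write
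$$\tilde E(x)=\iint K_r(x-y)\,\pi(y,dr)\rho(dy)=\kappa(x)E(x)+T_1(x)+T_2(x)+T_3(x),$$
where
$$|T_1(x)|\le C\iint\frac r{(r+|x-y|)^{s+2}}\,\pi(y,dr)\rho(dy),$$
$$T_2(x)=\int K(x-y)\big[e^{-A(y,|x-y|)}-e^{-A(x,|x-y|)}\big]\rho(dy),$$
$$T_3(x)=\int_{r>0}\int_{|x-y|\ge r}K(x-y)\,\rho(dy)\,\pi(x,dr).$$

Put $\mathcal T(x)=\int_{r>0}(1+A(x,r))Lr^{\varepsilon-1}\pi(x,dr)$. By the Cauchy–Schwarz inequality, $\mathcal T^2\le C\mathcal B$. By (4.3), $|T_3|\le C\mathcal T$. For $f\ge0$, Fubini's theorem and (4.3) give
$$\int f|T_1|\,d\rho\le C\int(M_\rho f)\,\mathcal T\,d\rho ,$$
so $\int|T_1|^2d\rho\le C\int\mathcal B\,d\rho$.

For $\ell=|x-y|$, (4.2) gives $|A(y,\ell)-A(x,\ell)|\le C\ell\int_\ell^1\bar h(x,R)R^{-2}dR$. Also, by (4.3) with $r=0$,
$$\int_{B(x,R)}|x-y|^{-s}\rho(dy)\le CL(1+A(x,0))R^\varepsilon.\tag{4.8}$$
Thus
$$|T_2(x)|\le C(1+A(x,0))\int_0^1\bar h(x,R)\,LR^{\varepsilon-1}\frac{dR}R .$$
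Use the Cauchy–Schwarz inequality, together with $\int_0^1\bar h\,dR/R\le C(1+A(x,0))$ and $A(x,R)\le A(x,0)$. This gives $\kappa|T_2|^2\le C\mathcal B$. Since $1-\kappa\le\mathcal B_0$, we obtain (4.4).

Finally, $\mathbf E|z-rZ|^{-s-1}\le C|z|^{-s-1}$, so $\bar E[\tilde\rho]\le C\bar E[\rho]$. By the Cauchy–Schwarz inequality and (4.8),
$$\kappa(x)\bar E[\rho](x)^2\le CL\int|x-y|^{-s-2}\rho(dy).$$
This completes the proof of (4.5). ∎

### 4.3. Smoothing of paths

We now realize the smoothing dynamically, without changing the diffusion coefficient.

**Proposition 4.6.** *Let $\theta\in\mathcal P_\infty$ have drift $v$, marginals $\rho_t$ and field $E_t$. Assume that $\rho_0$ has finite entropy. For each $n$ there are processes $X^n,Y^n,v^n,w^n$ on some filtered probability space, with $dY^n=w^n\,dt+\sqrt2\,dW$, such that the following hold. Here $\rho^n_t$ is the law of $Y^n_t$, and $E^n_t=K*\rho^n_t$.*

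*(a) The law of $Y^n$ tends to $\theta$. If $\rho_0$ is bounded, then $\rho^n_0=\rho_0$ for large $n$.*

*(b) For almost every $t$, the pair $(X^n_t,v^n_t)$ is distributed as $(X_t,\mathbf E_\theta[v_t\mid\mathbf X_t])$ under $\theta$, for some random vector $\mathbf X_t$ that determines $X_t$.*

*(c) As $n\to\infty$,*
$$\mathbf E\int_0^T\Big(\mathbf 1_{\{Y^n_t\ne X^n_t\}}+|w^n_t-v^n_t|^2+|E^n_t(Y^n_t)-E_t(X^n_t)|^2\Big)dt\to0 .$$

*(d) For each $n$, $\ \mathbf E\int_0^T\bar E[\rho^n_t](Y^n_t)^2dt<\infty$.*

*Proof.* Apply Section 4.2 to each $\rho_t$, with $L=n$. The functions $U,h,A,\pi,\mathcal B,\mathcal B_0$ now depend on $t$. Lemma 4.4, condition 3 and dominated convergence give
$$\int_0^T\!\!\int\mathcal B\,d\rho_t\,dt\to0,\qquad\mathcal B_0\le C,\qquad\mathcal B_0\to0\quad dt\,\rho_t(dx)\text{-a.e.}\tag{4.9}$$

Lift $X$ to $\mathbb R^d$. Let $t_j=jT2^{-n}$, and set
$$\mathbf X_t=(X_{t\wedge t_j})_{0\le j\le2^n},\qquad \bar v_t(\mathbf x)=\mathbf E_\theta[v_t\mid\mathbf X_t=\mathbf x].$$
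We write $x$ for the last component of $\mathbf x$; for $\mathbf X_t$ this component is $X_t$.

*Step 1: derivatives of $A$.* Let $U_2$ be defined like $U$, with $\beta'+2$ in place of $\beta'$. Put $\mathcal N(t,x)^2=\sup_{r>0}U_2/U$, which does not depend on $L$. The function $U$ is log-convex in $r^2$, so $U_2/U$ increases as $r\downarrow0$.

Since $\Delta\varrho=2d-4\pi^2\varrho$, $|\nabla\varrho|^2\le4\varrho$ and $\beta'<d-2$, we have $-\Delta U\ge cU_2-CU$. Integration by parts gives
$$\int\frac{-\Delta U}U\,d\rho_t=\int\Big(\nabla\rho_t\cdot\frac{\nabla U}U-\rho_t\frac{|\nabla U|^2}{U^2}\Big)dx\le\frac14\int\frac{|\nabla\rho_t|^2}{\rho_t}\,dx .$$
By (2.4) and monotone convergence, $\mathcal N\in L^2(dt\,\rho_t(dx))$.

Let $\hat v_t(y)=\mathbf E_\theta[\,|v_t|\mid X_t=y]$. Differentiation under the integral gives the first two of the following bounds, and Itô's formula gives the third:
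$$|\nabla U|\le CU\min(\mathcal N,r^{-1}),\qquad|\Delta U|\le CU\min(\mathcal N,r^{-1})^2,\qquad|\partial_tU|\le\frac{CU}r\big(\mathcal N+M_{\rho_t}\hat v_t\big).$$
Put $\mathcal D=\partial_t+\bar v\cdot\nabla+\Delta$ and $\mathcal V=|\bar v|+M_{\rho_t}\hat v_t+\mathcal N$. Since $p\ge4$,
$$|\nabla h|\le C\sqrt{h\bar h}\,\min(\mathcal N,r^{-1}),\qquad|\mathcal Dh|\le C\sqrt{h\bar h}\;\mathcal V/r.\tag{4.10}$$

*Step 2: two correction fields.* Let $S=e^{-A}$. Where $r>0$ and $h>0$, define
$$\alpha=2\nabla\log\partial_rS=2\Big(\frac{\nabla h}h-\nabla A\Big),\qquad\omega=-\frac{\mathcal DS}{\partial_rS}=\frac rh\big(\mathcal DA-|\nabla A|^2\big).$$
Where $r>0$ and $h=0$, put $\alpha=\omega=0$; there $\nabla h$, $\nabla A$ and $\mathcal DA$ vanish. At $r=0$, put $\alpha=2\nabla\log S=-2\nabla A$ and $\omega=0$. We claim that
$$\int\big(|\alpha|^2+\omega^2\big)\,\pi(t,x,dr)\le C\mathcal V^2\mathcal B_0.\tag{4.11}$$

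Let $\bar A(r)=\int_r^1\bar h\,dR/R$, so that $\bar A\le C(1+A)$. By (4.10) and (4.2),
$$\frac r{\sqrt{h(r)}}\,\big|\mathcal DA-|\nabla A|^2\big|(r)\le C\mathcal V\,(1+A(r))\int_r^1\Big(\frac rR\Big)^{1-a/2}\sqrt{\bar h(R)}\,\frac{dR}R .$$
Square this and integrate against $e^{-A(r)}dr/r$. Since $a<2$ and $A(r)\ge A(R)$, the Cauchy–Schwarz inequality and Fubini's theorem give the bound for $\omega$.

The term $\nabla h/h$ is bounded directly by (4.10). Finally, $|\nabla A|\le C\mathcal N\bar A$, and
$$\int\bar A^2d\pi\le C\int_0^1\bar h(R)\int_{[0,R]}(1+A(r))\,\pi(dr)\,\frac{dR}R\le C\mathcal B_0 .$$
Here the inner integral is at most $Ce^{-A(R)/2}$, because under $\pi$ the variable $A(r)$ is a standard exponential variable truncated at $A(0)$. This proves (4.11).

*Step 3: a Fokker–Planck equation.* Let $\Pi_t(d\mathbf x,dr)=\theta(\mathbf X_t\in d\mathbf x)\,\pi(t,x,dr)$. For a smooth test function $f$,
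$$\int f\,d\Pi_t=\mathbf E_\theta\Big[f(\mathbf X_t,1)-\int_0^1\partial_rf(\mathbf X_t,r)\,S(t,X_t,r)\,dr\Big].$$
In particular, $\Pi_t$ is weakly continuous. Put $\nabla^t=\sum_{j:\,t_j>t}\nabla_{\mathbf x_j}$ and $\Delta^t=\nabla^t\cdot\nabla^t$.

Apply Itô's formula for each fixed $r>0$, and then integrate in $r$. This is permitted by (4.11) and the bound $|\nabla S|\le C\mathcal N$. The cross term is
$$-2\int_0^1\partial_r\nabla^tf\cdot\nabla S\,dr=2\nabla^tf\cdot\nabla S\,\big|_{r=0}+2\int_0^1\nabla^tf\cdot\nabla\partial_rS\,dr=\int\alpha\cdot\nabla^tf\,d\pi .$$
We obtain
$$\frac d{dt}\int f\,d\Pi_t=\int\big[\Delta^tf+(\bar v+\alpha)\cdot\nabla^tf+\omega\,\partial_rf\big]\,d\Pi_t .$$

*Step 4: the processes.* We use the superposition principle [24, Theorem 2.5]. It states that if a weakly continuous family of probability measures solves a Fokker–Planck equation whose Borel coefficients are integrable with respect to that family, then the associated martingale problem has a solution with those marginals.

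This gives a process $(\mathbf X^n,\mathsf r)$ with marginals $\Pi_t$. Its last spatial component $X^n$ and its radius satisfy
$$dX^n=(\bar v+\alpha)\,dt+\sqrt2\,dW,\qquad d\mathsf r=\omega\,dt .$$
The $j$th component of $\mathbf X^n$ equals $X^n_{t\wedge t_j}$, since the difference starts at zero and has no drift and no quadratic variation. With an independent $Z$, set
$$Y^n=X^n+\mathsf rZ,\qquad v^n_t=\bar v_t(\mathbf X^n_t),\qquad w^n=v^n+\alpha+\omega Z .$$
At each time, $(X^n_t,Y^n_t)$ is the pair of Section 4.2. Thus (b) holds, and (d) follows from (4.5). Property (c) follows from (4.4), (4.9) and (4.11). Here we use that $\mathcal B_0$ depends only on $(t,x)$, so that by Jensen's inequality $\bar v$ may be replaced by $v$ in (4.11).

For (a), the drifts of $X^n$ are bounded in $L^2$, so their laws are tight. These laws agree with $\theta$ at the times $t_j$, and hence converge to $\theta$. Moreover, $\sup_t\mathsf r_t\le\mathsf r_0+\int_0^T|\omega|\,dt$ and $\mathbf P(\mathsf r_0>0)\le\rho_0\{U(\cdot,0)>1\}\to0$. If $\rho_0$ is bounded, then $U\le1$ at time $0$ for large $L$, and so $\mathsf r_0=0$. ∎

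## 5. Variational lower bound

Call $\psi(t,\varphi,\theta)$ a *feedback* if it is bounded, measurable and nonanticipating in $\varphi\in\mathcal X$, and if for each $t$ it is continuous in $(\varphi,\theta)$. Statement (L) is the case $\psi=0$ of the next lemma.

**Lemma 5.1.** *Consider controlled systems, with possibly random initial positions, such that $\mathbf E\,\mathcal H_N(0)$ and $\mathbf E\,N^{-1}\sum_i\int|u_i|^2dt$ are bounded. Then $(\mu^N)$ is tight. If $\mu^N\to\Theta$ in distribution along a subsequence, then $\Theta\in\mathcal P_\infty$ almost surely, and for every feedback $\psi$,*
$$\mathbf E\,\mathbf E_\Theta\int_0^T|u^\Theta_t-\psi(t,X,\Theta)|^2dt\le\liminf_N\,\mathbf E\,\frac1N\sum_i\int_0^T|u_i(t)-\psi(t,X^i,\mu^N)|^2dt.\tag{5.1}$$

*Proof.* By (2.3), the total drifts $v_i=E^i+b+u_i$ satisfy $\mathbf E\sum_i\int|v_i|^2dt\le CN$. Hence the mean measures $\mathbf E\mu^N$ are tight, and so are the laws of $\mu^N$.

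*Condition 1.* For $f\in C_b(\mathcal X)$, let $\tilde f(\varphi)=f(\varphi)-\log\int e^f\,d\mathcal W_{\delta_{\varphi(0)}}$. The Donsker–Varadhan formula gives $H(\theta|\mathcal W_{\theta(0)})=\sup_f\int\tilde f\,d\theta$. By the Lindelöf property, one sequence $(f_j)$ attains this supremum for all $\theta$.

Relative to independent Brownian motions with the same initial positions, the controlled system has entropy at most $CN$. Under that reference law, $\exp(N\int\tilde f_j\,d\mu^N)$ has mean one. The entropy inequality therefore gives
$$\mathbf E\max_{j\le k}\int\tilde f_j\,d\mu^N\le C+\frac{\log k}N .$$
Letting $N\to\infty$ and then $k\to\infty$ shows that $\mathbf EH(\Theta|\mathcal W_{\Theta(0)})\le C$.

*Condition 2.* Truncate the kernel and use the bound on $\mathcal Z_N$ in (2.3). This shows that the integral in condition 2 has finite expectation.

*Condition 3 and (5.1).* Let $\Xi$ be the countable family of step processes
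$$\xi_t=\sum_j\phi_j(X_{\tau_1},\dots,X_{\tau_j})\,\mathbf 1_{(\tau_j,\tau_{j+1}]}(t),$$
where the times are rational multiples of $T$ and the $\phi_j$ lie in countable dense sets of continuous functions. For every $\theta$ and every adapted $\zeta\in L^1(dt\times\theta)$,
$$\sup_{\xi\in\Xi}\,\mathbf E_\theta\int_0^T\big(\xi\cdot\zeta-\tfrac14|\xi|^2\big)dt=\mathbf E_\theta\int_0^T|\zeta|^2dt.\tag{5.2}$$

Let $K^\eta$ be continuous and zero near $0$, equal to $K$ for $|x|\ge\eta$, and such that $|K^\eta|\le|K|$. Then $|K-K^\eta|\le C\eta|x|^{-s-2}$. Replacing $K$ by $K^\eta$ in $N^{-1}\sum_i\int\xi(X^i)\cdot E^i\,dt$ therefore causes an error with expectation $O(\eta)$, uniformly in $N$. The same holds for $\mathbf E_\Theta\int\xi\cdot(K*\Theta(t))(X_t)\,dt$. With $K^\eta$, the first expression is a continuous function of $\mu^N$. Consequently, jointly in $\xi\in\Xi$ and in distribution,
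$$\frac1N\sum_i\int_0^T\xi(X^i)\cdot E^i\,dt\to\mathbf E_\Theta\int_0^T\xi\cdot(K*\Theta(t))(X_t)\,dt.\tag{5.3}$$

Next,
$$\int\xi(X^i)\cdot u_i\,dt=\int\xi(X^i)\cdot\big(dX^i-(E^i+b)\,dt\big)-\sqrt2\int\xi(X^i)\cdot dW^i .$$
The average over $i$ of the last term tends to zero in $L^2$. The integral $\int\xi\cdot dX$ is a continuous function of the path, and its second moment under $\mathbf E\mu^N$ is bounded. So (5.3) remains true, jointly, with $u_i-\psi$ on the left and $u^\Theta-\psi$ on the right.

Pathwise we have $|z|^2\ge\xi\cdot z-\frac14|\xi|^2$. Use this with $z=E^i$ and with $z=u_i-\psi$, and take the maximum over a finite subset of $\Xi$ containing $0$. Pass to the limit by Fatou's lemma, and then let the subset increase to $\Xi$. By (5.2) and (2.3) we obtain condition 3 and (5.1). ∎

## 6. Variational upper bound

Call $\theta$ *regular* if $\theta(0)$ has a bounded density and
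$$\frac{d\theta}{d\mathcal W_{\theta(0)}}=f(X_0,X_{t_1},\dots,X_{t_l})$$
for a smooth positive function $f$ on $\mathbb T^{l+1}$. The marginal densities of a regular $\theta$ are uniformly bounded. Its drift is twice the logarithmic gradient of the heat extension of $f$ in the current variable. This drift is bounded and, for each $t$, continuous in the path.

Since $s+2<d$, any law that satisfies condition 1 and has uniformly bounded marginal densities belongs to $\mathcal P_\infty$. Let $\Gamma_\tau$ denote the heat kernel on $\mathbb T$. We use the elementary bound $|K*\Gamma_\tau(z)|\le C(\sqrt\tau+|z|)^{-s-1}$. It implies, for $y\in\mathbb R^d$,
$$|K*\Gamma_\tau*\nu|(x+\sqrt\tau\,y)\le C(1+|y|)^{s+1}\bar E[\nu](x).\tag{6.1}$$
For the same reason, $(K*\Gamma_\tau*\nu)(x+\sqrt\tau y)\to K*\nu(x)$ as $\tau\to0$ wherever $\bar E[\nu](x)<\infty$.

**Lemma 6.1.** *If $\theta\in\mathcal P_\infty$ and $\theta(0)$ has a bounded density, there are regular $\theta_k\to\theta$ with $\theta_k(0)=\theta(0)$ and $\limsup J(\theta_k)\le J(\theta)$.*

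*Proof.* We approximate in three steps and conclude by a diagonal argument.

*Step 1.* Take the processes of Proposition 4.6. By (b), (c), Jensen's inequality and the continuity of $b$,
$$\limsup_n\frac14\mathbf E\int_0^T\big|w^n_t-E^n_t(Y^n_t)-b(Y^n_t,\rho^n_t)\big|^2dt\le J(\theta).\tag{6.2}$$

*Step 2.* Fix a large $n$, and let $B$ be an independent Brownian motion. For $\tau>0$ define
$$Y^\tau_t=Y^n_0+\sqrt2B_t\quad(t\le\tau),\qquad Y^\tau_t=Y^n_{t-\tau}+\sqrt2B_\tau\quad(t\ge\tau).$$
Its law $\theta^\tau$ starts from $\theta(0)$ and tends to the law of $Y^n$ as $\tau\to0$. Its marginals, $\Gamma_t*\theta(0)$ and then $\Gamma_\tau*\rho^n_{t-\tau}$, have uniformly bounded densities. By Jensen's inequality,
$$J(\theta^\tau)\le C\tau+\frac14\mathbf E\int_0^{T-\tau}\big|w^n_t-(\Gamma_\tau*E^n_t)(Y^n_t+\sqrt2B_\tau)-b(Y^n_t+\sqrt2B_\tau,\Gamma_\tau*\rho^n_t)\big|^2dt .$$
By (6.1), Proposition 4.6(d) and dominated convergence, the right side tends to the quantity under the limit superior in (6.2).

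*Step 3.* We may now assume that $\theta$ has uniformly bounded marginal densities. Write $\mathcal W=\mathcal W_{\theta(0)}$ and $f=d\theta/d\mathcal W$. The field $\mathsf b^\theta=K*\theta(t)+b(\cdot,\theta(t))$ is bounded, and
$$J(\theta)=\mathbf E_{\mathcal W}\Big[f\log f-\frac f2\int_0^T\mathsf b^\theta\cdot dX+\frac f4\int_0^T|\mathsf b^\theta|^2dt\Big].\tag{6.3}$$

Suppose that $f_k\to f$ almost surely, that $0\le f_k\le C(1+f)$, and that $\mathbf E_{\mathcal W}[f_k\mid X_0]=1$. The marginals of $\theta_k=f_k\mathcal W$ are then uniformly bounded and converge in $L^1$, uniformly in $t$. So $\mathsf b^{\theta_k}\to\mathsf b^\theta$ uniformly. The entropies converge by dominated convergence. In the middle term of (6.3), replacing $\mathsf b^{\theta_k}$ by $\mathsf b^\theta$ causes an error that tends to zero, because the drifts of $\theta_k$ are bounded in $L^2$. Dominated convergence now gives $J(\theta_k)\to J(\theta)$.

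We apply this twice. First take
$$f_k=\frac1k+\Big(1-\frac1k\Big)\Big(f\wedge k+\mathbf E_{\mathcal W}[(f-k)_+\mid X_0]\Big).$$
This reduces the problem to an $f$ that is bounded above and away from zero. Such an $f$ is an almost sure limit of smooth cylinder functions obeying the same bounds. Dividing these by their conditional expectations given $X_0$, and passing to a subsequence, gives the required regular laws. ∎

The next lemma plays the role of the uniqueness assumption in [3].

**Lemma 6.2.** *Let $\theta^*$ be regular, with drift $v^*$ and field $E^*$. Let $\theta\in\mathcal P_\infty$ have field $E$, and put $e=E-E^*$. If $\theta(0)=\theta^*(0)$ and the drift of $\theta$ is $v^*_t(X)+e_t(X_t)$, then $\theta=\theta^*$.*

*Proof.* Let $\rho_t$ and $\rho^*_t$ be the marginals, and let $v$ be the drift of $\theta$. For a signed measure $\sigma$ put $\mathcal H(\sigma)=\frac12\sum_k\hat g(k)|\hat\sigma(k)|^2$. We first prove that
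$$\mathcal H(\rho_t-\rho^*_t)\le-\int_0^t\Big(\mathbf E_\theta[e(X)\cdot v]-\mathbf E_{\theta^*}[e(X)\cdot v^*]\Big)dt'.\tag{6.4}$$

Take $Y^n$ from Proposition 4.6 with $n$ large, and put $\sigma_t=\rho^n_t-\rho^*_t$ and $e^n=K*\sigma$. Then $\sigma_0=0$. With $g_\tau=g*\Gamma_\tau$, Itô's formula gives
$$\frac d{dt}\,\frac12\iint g_\tau\,d\sigma\,d\sigma=\iint\Delta g_\tau\,d\sigma\,d\sigma-\mathbf E\big[(\Gamma_\tau*e^n)(Y^n)\cdot w^n\big]+\mathbf E_{\theta^*}\big[(\Gamma_\tau*e^n)(X)\cdot v^*\big].$$
The first term on the right is nonpositive, since $\hat g\ge0$.

Integrate in time and let $\tau\to0$. In the second term we use (6.1) and Proposition 4.6(d). In the third we use convergence in $L^1(dx)$ and the boundedness of $\rho^*$ and $v^*$. Then let $n\to\infty$. The left side is lower semicontinuous. The second term converges by (b), (c) and the boundedness of $E^*$. The third converges because (c) gives $\int_0^T\|\rho^n_t-\rho_t\|_{L^1}dt\to0$. This proves (6.4).

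Put $\mathcal R(t)=\int_0^t\int|e|^2d\rho_{t'}\,dt'$. Since $v=v^*+e(X)$, (6.4) becomes
$$\mathcal H(\rho_t-\rho^*_t)+\mathcal R(t)\le\int_0^t\big|(\mathbf E_\theta-\mathbf E_{\theta^*})[e(X)\cdot v^*]\big|\,dt' .$$
On paths up to time $t$, the entropy of $\theta$ relative to $\theta^*$ is $\mathcal R(t)/4$, and it bounds the squared Hellinger distance. By the Cauchy–Schwarz inequality, the integrand at time $t$ is therefore at most
$$C\,\mathcal R(t)^{1/2}\Big(\int|e_t|^2\,d(\rho_t+\rho^*_t)\Big)^{1/2}.$$
Since $|k|^2\hat g(k)\le C$ and $\rho^*$ is bounded, $\int|e_t|^2d\rho^*_t\le C\mathcal H(\rho_t-\rho^*_t)$. Young's inequality now gives
$$\mathcal H(\rho_t-\rho^*_t)+\tfrac12\mathcal R(t)\le C\int_0^t\big(\mathcal H(\rho_{t'}-\rho^*_{t'})+\mathcal R(t')\big)\,dt' .$$
The left side is bounded, by (6.4). Gronwall's lemma gives $\mathcal R(T)=0$, and hence $\theta=\theta^*$. ∎

*Proof of (U).* By Lemma 6.1 and a diagonal argument, it suffices to treat a regular $\theta^*$ with $\theta^*(0)=\nu_0$. The function
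$$\psi(t,\varphi,\theta)=v^*_t(\varphi)-E^*_t(\varphi_t)-b(\varphi_t,\theta(t))$$
is a feedback. Girsanov's theorem gives the law $Q_N$ of the system with controls $u_i=\psi(t,X^i,\mu^N)$.

By (A3), Lemma 5.1 applies, and the right side of (5.1) is zero. Every limit point $\Theta$ therefore lies in $\mathcal P_\infty$, starts from $\nu_0$, and has drift $v^*+(K*\Theta(t)-E^*_t)(X_t)$, almost surely. By Lemma 6.2, $\Theta=\theta^*$. Hence $\mu^N\to\theta^*$ in probability, and
$$\frac1NH(Q_N|P_N)=\frac14\mathbf E\,\mathbf E_{\mu^N}\int_0^T|\psi(t,X,\mu^N)|^2dt\to J(\theta^*).$$
This proves (U), and with it Theorem 3.1. ∎

## 7. Remarks and extensions

### 7.1. Comparison with existing results

The results of [5, 13] concern the flow of marginals. For a distribution $\sigma$, write
$$\|\sigma\|^2_{-1,\rho}=\sup_{\phi\in C^\infty(\mathbb T)}\Big\{2\langle\sigma,\phi\rangle-\int|\nabla\phi|^2d\rho\Big\}.$$

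**Corollary 7.1.** *Under the assumptions of Theorem 3.1, $(\mu^N(t))_{t\le T}$ satisfies the LDP in $C([0,T],\mathcal P(\mathbb T))$. The rate function is*
$$\frac14\int_0^T\big\|\partial_t\rho_t-\Delta\rho_t+\operatorname{div}\big(\rho_t\,(K*\rho_t+b(\cdot,\rho_t))\big)\big\|^2_{-1,\rho_t}\,dt$$
*if $\rho$ starts from $\nu_0$, is absolutely continuous as a distribution-valued function, and satisfies conditions 2 and 3. It is infinite otherwise.*

*Proof.* By the contraction principle, the rate is the infimum of $I$ over laws with marginals $\rho_t$. Conditioning $u^\theta_t$ on $X_t$ shows that this infimum is at least the displayed expression. If that expression is finite, the Riesz representation theorem gives a control $u(t,x)$ with exactly that cost, for which $\rho$ solves the controlled Fokker–Planck equation. The superposition principle then gives a law that attains it. ∎

In [13], $b=0$ and the initial energies are assumed to converge to that of $\nu_0$. For $s>0$, the lower bound there is proved at flows in $L^3$ in time with values in a fractional Sobolev space. For $s<1$, Corollary 7.1 removes this restriction. Our rate function contains condition 3, which is not part of the functional used in [13]. We do not know whether condition 3 follows from the finiteness of that functional.

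The assumption $s<1$ is essential only in Section 4.1, where we need both $\beta>s$ and $2\beta-s<1$. The rest of the argument works for $s<d-2$. Thus a proof of Proposition 4.3 for $\beta$ slightly larger than $s$ would also settle the range $1\le s<d-2$, which remains open for $d\ge4$.

### 7.2. The stationary system

The introduction of [3] singles out deviations from an invariant initial distribution as a question of particular interest. Let $b=-\nabla V$ with $V\in C^1(\mathbb T)$. Then (2.2) is reversible with respect to the Gibbs measure
$$G_N(dx)=Z_N^{-1}\exp\Big(-N\mathcal H_N(x)-\sum_iV(x_i)\Big)dx .$$
Define the free energy
$$\mathcal F(\nu)=\int\nu\log\nu\,dx+\int V\,d\nu+\frac12\iint g(x-y)\,\nu(dx)\nu(dy),$$
and put $I_0=\mathcal F-\min\mathcal F$. It is known [12] that $N^{-1}\log Z_N\to-\min\mathcal F$, and that under $G_N$ the empirical measure satisfies the Laplace principle with rate function $I_0$.

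**Theorem 7.2.** *Let $d\ge3$ and $0<s<1$. If the initial positions have law $G_N$, then $(\mu^N)$ satisfies the LDP in $\mathcal P(\mathcal X)$ with rate function $I_0(\theta(0))+J(\theta)$.*

*Proof.* We verify (L) and (U). Now $H(Q_N|P_N)$ is the sum of $H(Q_N(0)|G_N)$ and the control cost.

For (L), note that the entropy of a probability density on the torus is nonnegative. A bound $H(Q_N(0)|G_N)\le CN$ therefore implies a bound on $\mathbf E\,\mathcal H_N(0)$, and Lemma 5.1 applies. For a bounded continuous $F_0\le I_0$, the entropy inequality and the static Laplace principle give
$$\liminf N^{-1}H(Q_N(0)|G_N)\ge\mathbf EF_0(\Theta(0)).$$
Letting $F_0\uparrow I_0$ proves (L).

For (U), suppose first that $\nu=\theta(0)$ has a bounded density. Choose the initial positions independently with law $\nu$. Then $N^{-1}H(\nu^{\otimes N}|G_N)\to I_0(\nu)$, and Section 6 applies unchanged.

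In general, take $Y^n$ from Proposition 4.6. The law of $Y^n+\sqrt2B_\tau$ has uniformly bounded marginal densities. As in Steps 1 and 2 of Lemma 6.1, it approximates $\theta$ without increasing $J$ in the limit. By convexity, convolution with $\Gamma_\tau$ increases neither the entropy nor the interaction energy. It remains to show that $\mathcal F(\rho^n_0)\to\mathcal F(\rho_0)$.

We have $\mathbf P(Y^n_0\ne X^n_0)\to0$, so $\rho_0^n\to\rho_0$ in $L^1$. Averaging $|x-y|^{-s}$ over the displacements of two independent copies increases it by at most a constant factor. The energies therefore converge by dominated convergence.

For the entropy, write $\rho^n_0(y)=\kappa(y)\rho_0(y)+\int\mathcal Q(x,y)\rho_0(x)\,dx$, where $\kappa(x)+\int\mathcal Q(x,y)\,dy=1$. For $|x-y|\le r$, (4.2) and the comparability of $U$ give $h(x,r)\le C\bar h(y,r)$ and $A(x,r)\ge c\bar A(y,r)-C$. Hence
$$\int\mathcal Q(x,y)\,dx\le C\int_0^1\bar h(y,r)\,e^{-c\bar A(y,r)}\frac{dr}r\le C .$$
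By Jensen's inequality, $\int\Phi(\rho^n_0/C)\,dx\le\int\Phi(\rho_0)\,dx$ for every increasing convex $\Phi$ with $\Phi(0)=0$. The de la Vallée Poussin criterion now shows that $\rho^n_0\log\rho^n_0$ is uniformly integrable. So the entropies converge. ∎
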